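\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{theorem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\setenumerate{label=(\arabic*),font=\normalfont}

\title[Linear spaces and CP manifolds]{Linear spaces and Fano manifolds with nef tangent bundle of large Picard number}
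\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kanemitsu's theorem that the Campana--Peternell conjecture holds for $n$-folds of Picard number at least $n-4$, starting from the earlier classification in Picard number one.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the following problem of Campana and Peternell.

\begin{conjecture}[\cite{CP1}]\label{CP}
If the tangent bundle of a Fano manifold is nef, then the manifold is rational homogeneous.
\end{conjecture}

A Fano manifold with nef tangent bundle is known as a \emph{CP manifold}.
Up to dimension five the conjecture was settled in two separate lines of work: \cite{CP1,CP2,W2} deal with Picard number at least two, and Picard number one was completed in \cite{Ka1}.
Building on both, Kanemitsu proved the theorem below.
The range $\rho_X>n-4$ is also due to Watanabe \cite{W3}.

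\begin{theorem}[{\cite[Theorem~0.2]{Ka2}}]\label{main}
A CP manifold $X$ of dimension $n$ with $\rho_X>n-5$ is rational homogeneous.
\end{theorem}

Our purpose is to simplify the proof.
Like \cite{Ka2}, we quote the basic properties of contractions of CP manifolds and the classification for $\rho_X=1$, $n\leq 5$; we have nothing to add to the latter.
The proof in \cite{Ka2} also relies on the classification for $\rho_X\geq 2$, $n\leq 5$, on the classification of Fano bundles of rank two \cite{APW,MOS}, on the characterization of complete flag manifolds \cite{OSWW}, and on an arithmetic study of rank three bundles over $\bQ^4$.
The argument given here calls on none of these, and it reproves the first.

Two later proofs should be mentioned.
The variant sketched in \cite[Section~3]{Ka3} still uses Fano bundles and \cite{OSWW}.
Jiang and Li \cite{JL} have recently announced a proof of the whole of Conjecture~\ref{CP}, in more than $130$ pages.
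Their induction on the Picard number \cite[Section~36]{JL} goes through the various types of homogeneous bases and involves finite calculations supported by programs.
We use no result of \cite{Ka2,Ka3,JL}.

\medskip
The idea is as follows.
Suppose first that $\rho_X=2$, and let $f\colon X\to Y$ and $g\colon X\to Z$ be the two elementary contractions.
A minimal section of $g$ over a line turns out to be contracted by $f$.
Hence the fibers of the contraction of smaller relative dimension, say $f$, are \emph{linear subspaces} of $Z$.
Counting parameters leaves very few possibilities, and $X$ is either a product or the family of \emph{all} lines or all planes of $Z$ (Section~\ref{sec:two}).
This description is canonical, so it persists in families.
For arbitrary $\rho_X$ we apply it to the fibers of the contractions of two-dimensional faces.
Either $X$ splits, or the automorphism group of the target of an elementary contraction acts transitively on $X$ (Section~\ref{sec:general}).

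Several ingredients have precedents.
Minimal sections are used for contractions onto $\bP^1$ in \cite[Lemma~1]{MOSW}, and the extremality of unsplit families is studied through their quotients in \cite{BCD}.
Our criterion for products extends the computations of \cite[Proposition~3.1]{Ka2}, which we replace by a remark on characteristic classes; it ends with a ramification argument as in \cite{MOSW,Ka2}.
Lemma~\ref{reflection} is the known bound on Cartan integers \cite{MOS,W1,MOSW}.
We prove it with the reflections of \cite{OSWW}, whose action on cohomology is also used in \cite{OAI}.
Finally, lifting a transitive action when a fiber of Picard number two does not split, and recovering such a fiber as an incidence variety, is also the strategy of \cite[Section~36]{JL}.

\begin{convention}
Varieties are defined over $\bC$, and $\bP(\sE)$ parametrizes rank one quotients of $\sE$.
For a smooth morphism $f\colon X\to Y$ we put $K_f=K_X-f^*K_Y$.
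If $V$ is a Fano manifold with $\rho_V=1$, then $H_V$ is the ample generator of $\Pic V$, and the index $i_V$ is defined by $-K_V=i_VH_V$.
We write $\bQ^d$ for the smooth quadric of dimension $d$, and $K(G_2)$ for the homogeneous contact $5$-fold of type $G_2$.
\end{convention}

\section{Preliminaries}

This section lists the results that we quote.

\subsection{CP manifolds and their contractions}

\begin{theorem}[\cite{CP1,CMSB,Mi,Mok,Hw,Ka1}]\label{rho1}
A CP manifold of Picard number one and dimension at most five is isomorphic to $\bP^d$ $(1\leq d\leq 5)$, $\bQ^d$ $(3\leq d\leq 5)$ or $K(G_2)$.
\end{theorem}

\begin{proposition}[{\cite{DPS,SW}, \cite[Proposition~4]{MOSW}}]\label{cont}
Let $X$ be a CP manifold.
Then $\NE(X)$ is simplicial, and every contraction $X\to Y$ is smooth.
The target $Y$ and each fiber $F$ are CP manifolds, $\rho_X=\rho_Y+\rho_F$, and $\NE(F)$ maps onto the contracted face.
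\end{proposition}

Put $\delta(X)=\dim X-\rho_X$, so that the hypothesis of Theorem~\ref{main} reads $\delta(X)\leq 4$.
Proposition~\ref{cont} gives
\begin{equation}\label{additive}
\delta(X)=\delta(Y)+\delta(F),
\end{equation}
and, by induction, $\delta\geq0$ for all CP manifolds.
So the condition $\delta\leq 4$ passes to fibers and targets of contractions.
Those of Picard number one appear in Theorem~\ref{rho1}.

\subsection{Rational homogeneous manifolds}\label{homog}

We need the following classical facts.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1}
If $V$ is rational homogeneous, then $\Aut^\circ(V)$ is semisimple and $H^1(V,T_V)=0$ \cite{Bo,De}.
In particular, a smooth projective family of such manifolds is locally trivial in the analytic topology.
Moreover $V=\prod G_k/P_k$, where the $G_k$ are the simple factors of $\Aut^\circ(V)$, and the contractions of $V$ are obtained by enlarging the parabolic subgroups $P_k$.

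\item\label{H2}
Let $V$ be as in Theorem~\ref{rho1}.
Then $H_V$ is very ample.
An \emph{$a$-plane} of $V$ is a linear subspace of dimension $a$ contained in $V$, with respect to this embedding.
The indices of $\bP^d$, $\bQ^d$ and $K(G_2)$ are $d+1$, $d$ and $3$.
The lines of $V$ form an irreducible variety of dimension $\dim V+i_V-3$.
The topological Euler number is $e(V)=\dim V+1$, except that $e(\bQ^4)=6$.

\item\label{H3}
Let $V$ be $\bP^2$, $\bQ^3$ or $K(G_2)$.
A connected algebraic group acting transitively on $V$ surjects onto $\Aut^\circ(V)$ \cite{De}.
The latter group is transitive on the pairs consisting of a point and a line through it; these pairs form the complete flag manifold of type $A_2$, $B_2$ or $G_2$.
\end{enumerate}

\subsection{Rational curves}

Fano manifolds are simply connected and rationally connected \cite{Ko}, and a smooth projective family of rationally connected manifolds over a curve has a section \cite{GHS}.
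An irreducible component of the space of rational curves on a projective manifold is \emph{unsplit} if it is proper.

\begin{theorem}[{\cite[IV.4.16 and IV.3.13.3]{Ko}}]\label{quotient}
Suppose that a projective manifold $X$ is covered by an unsplit family of rational curves.
Call two points equivalent if a chain of members of the family joins them.
Then there are a dense open subset $X^\circ\subset X$ and a proper surjective morphism $\pi\colon X^\circ\to T$ whose fibers are equivalence classes.
If $T$ is a point, then $\rho_X=1$.
\end{theorem}

\section{A Criterion for Products}

The next proposition shows that a product can be recognized either from dimensions or from the relative canonical class.

\begin{proposition}\label{product}
Let $X$ be a CP manifold with extremal rays $R_1,\dots,R_\rho$, where $\rho\geq2$.
Let $f\colon X\to Y$ and $g\colon X\to Z$ be the contractions of $R_1$ and of $R_2+\dots+R_\rho$.
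Suppose that the fibers of $f$ are rational homogeneous of dimension $a$.
Then $\dim Z\geq a$, and the following conditions are equivalent:
\begin{enumerate}
\item\label{p1} $\dim Z=a$;
\item\label{p2} $K_f\cdot R_j=0$ for all $j\geq2$;
\item\label{p3} $(f,g)\colon X\to Y\times Z$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
No curve is contracted by both $f$ and $g$, so each is finite on the fibers of the other.
In particular $\dim Z\geq a$.

By \ref{H1}, $f$ is a fiber bundle; let $F$ be its fiber.
As $Y$ is simply connected, the structure group reduces to the semisimple group $G=\Aut^\circ(F)$.
The class $f_*(K_f^{a+1})\in H^2(Y,\bQ)$ is the pullback of the corresponding class of the universal bundle $EG\times_GF\to BG$.
Since $\pi_1(G)$ is finite, $H^2(BG,\bQ)=0$.
Therefore
\begin{equation}\label{vanish}
f_*\bigl((-K_f)^{a+1}\bigr)=0.
\end{equation}

Since $\NE(X)$ is simplicial, we can write $-K_f\equiv g^*A-f^*B$ with $\bQ$-divisors $A$ on $Z$ and $B$ on $Y$.
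Here $A$ is ample, because $\rho_Z=1$ and $-K_f\cdot R_1>0$.
Condition~\ref{p2} says that $B\equiv0$.

\ref{p1} $\Rightarrow$ \ref{p2}.
We have $A^{a+1}=0$, so \eqref{vanish} becomes $(a+1)(-K_F)^a\,B\equiv0$.

\ref{p2} $\Rightarrow$ \ref{p1}.
If $\dim Z>a$, then there are two points of $Y$ whose fibers have different images in $Z$.
Join them by an irreducible curve $C\subset Y$.
The irreducible variety $f^{-1}(C)$ has an image of dimension $a+1$ in $Z$, so $(g^*A)^{a+1}\cdot f^{-1}(C)>0$.
This contradicts \eqref{vanish}.

\ref{p1} and \ref{p2} $\Rightarrow$ \ref{p3}.
For each fiber $F'$ of $g$, the morphism $F'\to Y$ is finite and surjective, and its ramification divisor has class $K_f|_{F'}\equiv0$.
It is thus \'etale, hence an isomorphism.
So $(f,g)$ is a bijective morphism onto a manifold, that is, an isomorphism.

The implication \ref{p3} $\Rightarrow$ \ref{p1} is clear.
\end{proof}

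\section{CP Manifolds with Picard Number Two}\label{sec:two}

\begin{notation}
Throughout this section $X$ is a CP manifold of dimension $n\leq6$ with $\rho_X=2$.
Its elementary contractions are $f\colon X\to Y$ and $g\colon X\to Z$, of relative dimensions $a$ and $b$.
The targets and fibers of $f$ and $g$ appear in Theorem~\ref{rho1}.
We put $\eta=f^*H_Y$ and $\zeta=g^*H_Z$.
\end{notation}

\subsection{Linearity of the fibers}

The rest of the section depends on the following observation.

\begin{lemma}\label{linear}
The divisor $\zeta$ restricts to the ample generator on every fiber of $f$, and $\eta$ does so on every fiber of $g$.
\end{lemma}

\begin{proof}
By symmetry we need only consider $\zeta$.
A section of $g$ over a line of $Z$ is a rational curve of $\zeta$-degree one.
Among all rational curves of $\zeta$-degree one, choose $C$ with $-K_X\cdot C$ minimal.
If $C$ degenerates to a sum of rational curves, then one summand has $\zeta$-degree one because $\zeta$ is nef, and by minimality there is no other summand.
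So $C$ belongs to an unsplit family.
Since $T_X$ is nef, $C$ is free.
Hence the family is dominant and, being proper, has a member through every point of $X$.

Let $\pi\colon X^\circ\to T$ be as in Theorem~\ref{quotient}.
As $\rho_X=2$, we have $\dim T>0$.
The closure of the preimage of a nonzero effective Cartier divisor on an open subset of $T$ is a nonzero effective divisor $D$ that misses a general fiber of $\pi$.
Thus $D\cdot C=0$.
Moreover $D$ is nef, since both extremal rays are spanned by curves through a general point of $X$.
Therefore $[C]$ lies on the boundary of the two-dimensional cone $\NE(X)$.
As $g$ does not contract $C$, the morphism $f$ does.
So every fiber of $f$ contains a curve of $\zeta$-degree one.
\end{proof}

Suppose that the fibers of $f$ are projective spaces.
By the lemma, $X=\bP(\sE)$ with $\sE=f_*\cO_X(\zeta)$ and tautological class $\zeta$, and $g$ embeds each fiber of $f$ as an $a$-plane of $Z$.
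If the fibers of $g$ are projective spaces too, then intersecting with lines in the fibers gives $-K_X\equiv(a+1)\zeta+(b+1)\eta$, that is,
\begin{equation}\label{canonical}
-K_f\equiv(a+1)\zeta-(i_Y-b-1)\eta.
\end{equation}
Equivalently, $c_1(\sE)=(i_Y-b-1)H_Y$.

\subsection{Two $\bP^1$-bundle structures}

\begin{lemma}\label{reflection}
If $a=b=1$ and $i_Y\geq i_Z\geq3$, then $i_Z=3$.
\end{lemma}

\begin{proof}
Put $\nu=i_Y-2$ and $\nu'=i_Z-2$, so that $\nu\geq\nu'\geq1$.
Since $K_f^2=f^*\bigl(c_1(\sE)^2-4c_2(\sE)\bigr)$, we have $\eta^{n-k}K_f^k=0$ for even $k$.
Hence the nonzero binary form $D\mapsto D^n$ on $N^1(X)$ changes sign under the reflection $\sigma$ that fixes $\eta$ and negates $K_f$.
It also changes sign under the reflection $\sigma'$ that fixes $\zeta$ and negates $K_g$.
By \eqref{canonical} and its analogue for $g$,
\[
\sigma(\zeta)=\nu\eta-\zeta,\qquad \sigma'(\eta)=\nu'\zeta-\eta.
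\]
So $\sigma\sigma'$ is not a scalar, has determinant one, and has trace $\nu\nu'-2$.

Now $\sigma\sigma'$ permutes the finitely many lines in $N^1(X)$ on which the form vanishes.
There are at least three of them, spanned by $\eta$, $\zeta$ and $\nu\eta-\zeta$.
A power of $\sigma\sigma'$ therefore fixes three lines and equals $\pm1$.
A nonscalar element of finite order in $\mathrm{SL}_2(\mathbb R)$ has trace less than $2$.
Thus $\nu\nu'<4$, and $\nu'=1$.
\end{proof}

\subsection{Families of linear subspaces}

\begin{proposition}\label{rho2}
Name the contractions so that $a\leq b$, and so that $i_Z\leq i_Y$ if $a=b$.
Suppose that $(f,g)\colon X\to Y\times Z$ is not an isomorphism.
Then one of the following holds:
\begin{enumerate}
\item\label{r1} $Z\simeq\bP^2$, $\bQ^3$ or $K(G_2)$, and $a=b=1$;
\item\label{r2} $Z\simeq\bP^3$, $n=5$, and $a=1$ or $2$.
\end{enumerate}
In both cases $g$ embeds each fiber of $f$ as an $a$-plane of $Z$, and each $a$-plane of $Z$ comes from exactly one fiber.
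\end{proposition}

\begin{proof}
Proposition~\ref{product} gives $\dim Z>a$, that is, $a+b<n\leq6$.
Hence $a\leq2$, and the fibers of $f$ are projective spaces.
By Lemma~\ref{linear}, $y\mapsto g(f^{-1}(y))$ is a morphism
\[
\varphi\colon Y\to M
\]
to the (possibly reducible) variety $M$ of $a$-planes of $Z$.
It is not constant because $\dim Z>a$, so it is finite because $\rho_Y=1$.
Therefore
\begin{equation}\label{count}
\dim M\geq\dim Y=n-a.
\end{equation}

\medskip
\emph{The case $a=1$.}
By \ref{H2}, $\dim M=n-b+i_Z-3$, so \eqref{count} says that $i_Z\geq b+2$.
Since $i_Z\leq\dim Z+1\leq7-b$, we get $b\leq2$.
If $b=1$, then $i_Z=3$ by Lemma~\ref{reflection}, which is \ref{r1}.
If $b=2$, then $i_Z\geq4$, so $n=\dim Z+2\geq5$.
For $n=6$ the equality $2e(Y)=e(X)=3e(Z)$ would read $12=15$ or $12=18$.
Hence $n=5$ and $Z\simeq\bP^3$.

\medskip
\emph{The case $a=2$.}
Here $3\leq\dim Z\leq\dim Y\leq4$.
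The quadric $\bQ^3$ contains no planes, and the planes of $\bQ^4$, like those of $\bP^3$, depend on three parameters.
By \eqref{count}, either $Z\simeq\bP^3$ and $n=5$, or $Z\simeq\bP^4$ and $n=6$.
In the second case $b=2$ and $i_Y\geq5$, so $Y\simeq\bP^4$.
Then $f_*\zeta^3=c_1(\sE)=2H_Y$ by \eqref{canonical}, and $f_*\zeta^4=H_Y^2$ since $\zeta^4\eta^2=1$ by Lemma~\ref{linear}.
As $\zeta^5=0$, we obtain
\[
c(\sE^\vee)=\Bigl(\sum_{i\geq0}f_*\zeta^{2+i}\Bigr)^{-1}=(1+H_Y)^{-2}.
\]
Thus $c_4(\sE^\vee)=5$, which is impossible for a bundle of rank three.

\medskip
It remains to show that $\varphi$ is bijective.
In cases \ref{r1} and \ref{r2}, $M$ is irreducible of dimension $n-a$, so $\varphi$ is surjective.
In these cases we also have $b\leq2$, so $f(g^{-1}(z))$ is a $b$-plane of $Y$ for every $z\in Z$, by Lemma~\ref{linear}.
For an $a$-plane $\Lambda\subset Z$, the set
\[
\varphi^{-1}(\Lambda)=\bigcap_{z\in\Lambda}f\bigl(g^{-1}(z)\bigr)
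\]
is therefore a linear space.
Being finite and nonempty, it is a single point.
\end{proof}

\section{CP Manifolds with Arbitrary Picard Number}\label{sec:general}

We now apply Proposition~\ref{rho2} in families.

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $n$.
By Theorem~\ref{rho1} we may assume that $\rho=\rho_X\geq2$.
By \eqref{additive} and the induction hypothesis, the target of the contraction of any nonzero face is rational homogeneous.

Let $R_1,\dots,R_\rho$ be the extremal rays, and let $f_1$ be the contraction of $R_1$.
For $j\geq2$, a fiber of the contraction of $R_1+R_j$ is a CP manifold of Picard number two and dimension at most six.
Its two elementary contractions are the restrictions of the contractions of $R_1$ and $R_j$.
Say that the fiber \emph{splits} if they identify it with the product of their targets.
If some fiber splits, then $K_{f_1}\cdot R_j=0$.
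If this happens for every $j\geq2$, then Proposition~\ref{product} shows that $X$ is a product of two rational homogeneous manifolds, and we are done.

We may therefore assume that some two-dimensional face has a contraction $X\to W$ with no split fiber.
(If $\rho=2$, then $W$ is a point.)
Let $f\colon X\to Y$ and $g\colon X\to Z$ be the contractions of its two rays.
Write $X_w$, $Y_w$ and $Z_w$ for the fibers over $w\in W$.
By \ref{H1}, the isomorphism classes of $Y_w$ and $Z_w$ do not depend on $w$.
So we can name $f$ and $g$ in such a way that Proposition~\ref{rho2} applies to $Y_w\leftarrow X_w\to Z_w$ for all $w$.
Let $a$ be the relative dimension of $f$, and put
\[
I=\{(z,\Lambda)\mid \Lambda\text{ is an $a$-plane of some }Z_w,\ z\in\Lambda\}\subset Z\times\Hilb(Z).
\]
Since $f$ is smooth and $g$ embeds its fibers, we have a morphism
\[
\Phi\colon X\to Z\times\Hilb(Z),\qquad x\mapsto\bigl(g(x),\,g(f^{-1}(f(x)))\bigr).
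\]
By Proposition~\ref{rho2}, it maps $X$ bijectively onto $I$.

The semisimple group $G=\Aut^\circ(Z)$ acts transitively on $Z$ and on $W$, and it preserves $I$.
It suffices to show that $I$ is a single $G$-orbit.
Indeed, $I$ is then smooth with its reduced structure, so that $\Phi\colon X\to I$ is an isomorphism and $X$ is homogeneous under $G$.
Thus we must check that the stabilizer of $w$, a parabolic subgroup that is transitive on $Z_w$, is transitive on the pairs $z\in\Lambda\subset Z_w$.

In case \ref{r1} of Proposition~\ref{rho2}, this is \ref{H3}.

In case \ref{r2} we have $Z_w\simeq\bP^3$ and $\delta(X_w)=3$, so $\delta(W)\leq1$.
By \ref{H1}, the elementary contraction $Z\to W$ is the product of an identity map and a morphism $G_1/P_1\to G_1/P_1'$ with fiber $\bP^3$, where $G_1$ is a simple factor of $G$.
Suppose that $P_1'\neq G_1$.
Then $W$ contracts onto a $G_1$-homogeneous manifold of Picard number one, which is $\bP^1$ or $\bP^2$ by \eqref{additive}.
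So $G_1$ has type $A_1$ or $A_2$, and $\dim G_1/P_1\leq3$.
This is absurd, as $\dim G_1/P_1=3+\dim G_1/P_1'$.
Hence $P_1'=G_1$, and $Z=\bP^3\times W$.
The stabilizer of $w$ then contains $\PGL_4$, which is transitive on the pairs in question.
\end{proof}

\begin{remark}
The table in \cite[Theorem~0.3]{Ka2} can now be read off from marked Dynkin diagrams.
The manifolds in Theorem~\ref{main} are the products of the factors below for which the values of $\delta$ add up to at most four.
Here $B$ denotes a Borel subgroup, and $F(i,j;4)$ is the manifold of flags of subspaces of dimensions $i$ and $j$ in $\bC^4$.
\[
\begin{array}{c|l}
\delta&\text{factors}\\ \hline
0&\bP^1\\
1&\bP^2,\ \ \mathrm{SL}_3/B\\
2&\bP^3,\ \ \bQ^3,\ \ \mathrm{Sp}_4/B\\
3&\bP^4,\ \ \bQ^4,\ \ F(1,2;4),\ \ F(1,3;4),\ \ \mathrm{SL}_4/B\\
4&\bP^5,\ \ \bQ^5,\ \ K(G_2),\ \ G_2/B
\end{array}
\]
\end{remark}

\end{document}
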